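# Locking, Bistability and Partial Synchrony in Finite Ensembles with Attractive and Repulsive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the two-group Kuramoto model of Teichmann and Rosenblum, in which an attractive and a repulsive group differ in natural frequency. For almost every initial condition all attractive units, with at most one exception, synchronize exponentially. We classify the linearly stable locked states for arbitrary group sizes and find a second domain of solitary states, located where attraction dominates. We obtain the exact locking threshold. We prove that large ensembles outside the two-cluster domain, started from random phases, converge with high probability to self-consistent partial synchrony. Finally, we disprove the conjecture that the solitary state is the only attractor where it exists: in large ensembles it has a competitor on all but a vanishing fraction of its stability domain.

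> When attraction and repulsion nearly balance, one oscillator can detach from an otherwise synchronous group. Simulations of small ensembles suggested that a frequency mismatch makes this solitary state globally attracting, so that the parameters alone decide between synchrony, the solitary state and partial synchrony. We show that these regimes overlap. Five repulsive units suffice for the solitary state to coexist with synchrony. In large ensembles a mismatch of order $N^{-3}$ sustains a partially synchronous state alongside it.

## I. Introduction

Competition between attractive and repulsive coupling produces states intermediate between synchrony and incoherence. One is the solitary state, discovered by Maistrenko, Penkovsky and Rosenblum [1], in which a single repulsive unit stays outside a cluster. Another is self-consistent partial synchrony [2], in which the units and their mean field have different frequencies.

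Teichmann and Rosenblum [3] added a frequency mismatch to the model of Ref. [1]. They derived the stability boundary of two-cluster synchrony and an existence condition for the solitary state, which they placed on the side of dominant repulsion. They tested its stability one phase shift at a time, in part numerically. Three further conclusions rested on simulations:

- the attractive group always synchronizes;
- the solitary state is the only attractor where it exists;
- beyond the locked states there is partial synchrony with locked mean fields.

The later review [4] repeats these conclusions and notes that the first has no proof.

The closest rigorous results known to us concern other settings. Chen, Engelbrecht and Mirollo [5] classified the dynamics of oscillators with arbitrary coupling weights but a common frequency. Ronge, Zaks and Pereira [6] constructed families of periodic orbits in large ensembles of active rotators by perturbation from the infinite system. Like them, we use the Watanabe–Strogatz (WS) theory [7–9]. The Ott–Antonsen equations [10] serve as a limiting system whose error we control.

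In this paper we first treat the attractive group (Theorem 1). We then complete and correct the diagram of locked states (Theorem 2) and describe the dynamics on both sides of the locking threshold (Theorem 3). Finally, we prove convergence to partial synchrony in large ensembles (Theorem 4) and its coexistence with the solitary state (Theorem 5). No simulations are used.

## II. The Model

Consider $m\ge3$ attractive and $n\ge3$ repulsive units,

$$
\dot\varphi_k=\operatorname{Im}(He^{-i\varphi_k}),\qquad
\dot\psi_j=w+\operatorname{Im}(He^{-i\psi_j}),\qquad H=Z_a-\kappa Z_r. \tag{1}
$$

Here $Z_a$ and $Z_r$ are the means of $a_k=e^{i\varphi_k}$ and $z_j=e^{i\psi_j}$, and $\kappa=1+\varepsilon>0$. For $m=n$ this is the model of Ref. [3], with mismatch $\omega=w/2$ and time rescaled by a factor of two. Unequal sizes change only the scaling of $\kappa$, $w$ and time. Reflection of the phases reverses the sign of $w$, so we take $w>0$.

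Write $h=|H|$ and $\rho_{a,r}=|Z_{a,r}|$, and let $d_a,d_r$ be the Euclidean diameters of the groups. Initial phases within a group are distinct unless clusters are explicitly considered. Convergence and stability are understood modulo a common rotation.

Identifying $\mathbb C$ with $\mathbb R^2$, we have

$$
\dot Z_a=M_aH,\qquad \dot Z_r=iwZ_r+M_rH, \tag{2}
$$

where $M_a$ and $M_r$ are the averages of the orthogonal projections onto the directions $ia_k$ and $iz_j$. These matrices have norm at most one and are positive definite for distinct phases.

A unit at phase $\vartheta_j$ has the contraction rate $\lambda_j=\operatorname{Re}(He^{-i\vartheta_j})$. For two units of the same group,

$$
\frac{d}{dt}\ln|e^{i\vartheta_j}-e^{i\vartheta_k}|=-\frac{\lambda_j+\lambda_k}{2}. \tag{3}
$$

Each group is moved by a Möbius map $g_t(z)=e^{i\Gamma}(z-W)/(1-\bar Wz)$, so its cross ratios are conserved [5,7,8]. For $z,z'$ on the unit circle,

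$$
|g_t(z)-g_t(z')|=\frac{(1-|W|^2)|z-z'|}{|z-W|\,|z'-W|},\qquad
|\dot W|=\tfrac12(1-|W|^2)h. \tag{4}
$$

Hence, when $|W|$ is close to one, all units of the group except possibly one are close together.

We often measure phases from an attractive unit. With $\theta_j=\psi_j-\varphi_1$, $\tilde H=He^{-i\varphi_1}$ and $\tilde Z=Z_re^{-i\varphi_1}$,

$$
\dot\theta_j=w+\operatorname{Im}[\tilde H(e^{-i\theta_j}-1)]. \tag{5}
$$

## III. Synchrony of the Attractive Group

**Theorem 1.** *Let $\kappa>0$ and $w>0$.*

*(a) For almost every initial condition all attractive units, with at most one exception, approach each other exponentially.*

*(b) There is no exception if $d_a(0)$ is small enough, depending on the parameters and the initial repulsive phases.*

*(c) Whenever $d_a\to0$,*

$$
\limsup_{t\to\infty}\frac{\ln d_a(t)}{t}\le-\Big(\frac{w}{w+2\kappa}\Big)^2 .
$$

*Two estimates.* Let $A$ and $R$ be the averages of $\ln|a_k-a_l|$ and $\ln|z_j-z_l|$ over distinct pairs. Each is a form of the one-group potential of Refs. [5,7], and $R\le\ln2$. Equation (3) gives $\dot A=-\operatorname{Re}(\bar HZ_a)$ and $\dot R=-\operatorname{Re}(\bar HZ_r)$. Therefore, for any mismatch,

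$$
\frac{d}{dt}(A-\kappa R)=-h^2. \tag{6}
$$

Next, Eq. (2) and $\kappa Z_r=Z_a-H$ give

$$
\kappa\frac{d}{dt}\operatorname{Im}(Z_r\bar Z_a)\ge w\rho_a^2-(w+2\kappa)h.
$$

Integration and the Cauchy–Schwarz inequality yield

$$
(w+2\kappa)\Big(t\int_0^t h^2\Big)^{1/2}\ge w\int_0^t\rho_a^2-2\kappa. \tag{7}
$$

*Proof of (a).* Appendix A shows that $\int_0^\infty h^2=\infty$ for almost every initial condition. Then $A\to-\infty$ by Eq. (6). For the attractive group, Eq. (4) implies

$$
1-|W|^2\le4e^{A(t)-A(0)}.
$$

Thus $|W|\to1$ and $\liminf\rho_a\ge1-2/m>0$. By Eq. (7), $\int_0^th^2$ now grows at least linearly, so $1-|W|^2$ decays exponentially. By Eq. (4), $W$ converges to a point of the circle, and all units that did not start at this point approach each other exponentially.

*Proof of (b) and (c).* Equation (3) gives

$$
\ln\frac{d_a(t)}{d_a(0)}\le\kappa[\ln2-R(0)]-\int_0^th^2+(1+\kappa)\int_0^td_a .
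$$

Together with Eq. (7), this proves (c). As long as $d_a\le1/2$ and $\int_0^td_a\le1$, it also gives

$$
d_a(t)\le c_1d_a(0)e^{-\kappa R(0)}e^{-c_2t},
$$

with $c_1,c_2>0$ depending only on $\kappa$ and $w$. If $d_a(0)e^{-\kappa R(0)}$ is small, both conditions therefore hold for all times. This proves (b). ∎

## IV. States of the Repulsive Group

### A. Solitary State

*Condition of existence.* A state is *locked* if all units rotate with the same constant frequency $\nu$. Since $w>0$, this requires $H\ne0$, and we choose the frame in which $H=h$. Then

$$
h\sin\varphi_k=-\nu,\qquad h\sin\psi_j=w-\nu.
$$

The condition $\operatorname{Im}H=0$ gives $\sin\varphi_k=\kappa\sin\psi_j$ and $\varepsilon\nu=\kappa w$. In particular, no locked state exists at $\varepsilon=0$. Put

$$
x=|\sin\varphi_k|,\qquad C=\sqrt{1-x^2},\qquad D=\sqrt{\kappa^2-x^2},\qquad q=\frac{n-2}{n}.
$$

Attractive units have $\lambda=\pm hC$ and repulsive units have $\lambda=\pm hD/\kappa$. For each choice of signs, $xh=\kappa w/|\varepsilon|$ is a nontrivial algebraic equation for $x$. Hence there are finitely many locked states.

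By *solitary state* we mean the state in which one repulsive unit has $\lambda<0$ and all other units have $\lambda>0$. For it $h=C-qD$, and we recover the condition of Ref. [3]:

$$
f(x):=x(C-qD)=\frac{\kappa w}{|\varepsilon|},\qquad 0<x<\min(1,\kappa). \tag{8}
$$

Two clusters at distance $\theta$ obey $\dot\theta=w+\varepsilon\sin\theta$, and the repulsive one has $\lambda=\cos\theta-\kappa$. As shown in Ref. [3], an exponentially stable two-cluster state exists exactly for $w<w_s$, where

$$
w_s=|\varepsilon|\sqrt{1-\kappa^2}=\frac{|\varepsilon|}{\kappa}f(\kappa)\quad(\varepsilon<0),\qquad w_s=0\quad(\varepsilon\ge0).
$$

Finally, let $E(r)=2r-q(1+r^2)$, and define $\varepsilon_*\in(-1,0)$ by

$$
1-(1+\varepsilon_*)^2=\max_{q\le r\le1}\frac{(1-r^2)(r-q)}{E(r)}. \tag{9}
$$

**Theorem 2.** *Every locked state other than a two-cluster or solitary state is linearly unstable. A solitary state is exponentially stable if and only if $\varepsilon f'(x)>0$. Such a state exists, and is unique up to relabeling, exactly in the following two domains:*

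*(i) $0<\varepsilon<2/(n-2)$ and $0<\kappa w/\varepsilon<\max f$;*

*(ii) $\varepsilon_*<\varepsilon<0$ and $f_-<\kappa w/|\varepsilon|<f_+$, where $f_-$ and $f_+$ are the values of $f$ at its unique interior local minimum and maximum.*

*Stability.* Give each attractive unit the weight $1/m$, each repulsive unit the weight $-\kappa/n$, and each cluster the sum $K_j$ of its weights. Perturbations that split a cluster have the eigenvalue $-\lambda_j$. The remaining eigenvalues are those of

$$
J_{jk}=K_kc_{jk}-\lambda_j\delta_{jk},\qquad c_{jk}=\cos(\vartheta_j-\vartheta_k), \tag{10}
$$

where the indices run over clusters. One of them is zero by rotational symmetry.

In the solitary state the splitting eigenvalues are negative. Label the attractive cluster, the repulsive cluster and the lone unit by $0,1,2$. Then $K_0=1$, $K_{1,2}=-\kappa(1\pm q)/2$, and

$$
c_{01}=\frac{x^2+CD}{\kappa},\qquad c_{02}=\frac{x^2-CD}{\kappa},\qquad c_{12}=\frac{x^2-D^2}{\kappa^2}.
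$$

Since $\lambda_1+\lambda_2=0$ and $\lambda_0=1-\kappa\operatorname{Re}\tilde Z$,

$$
\operatorname{tr}J=-\varepsilon-\lambda_0=-\kappa(1-\operatorname{Re}\tilde Z)<0.
$$

The product of the two nontrivial eigenvalues is the sum of the principal $2\times2$ minors:

$$
(K_0+K_1+K_2)(K_0c_{01}c_{02}+K_1c_{01}c_{12}+K_2c_{02}c_{12})
=\frac{CD^2}{\kappa^2}\,\varepsilon f'(x).
$$

Here we used $f'=(C^2-x^2)/C-q(D^2-x^2)/D$. This proves the stability criterion.

*The two domains.* The variable $r=D/C$ satisfies $C^2(r^2-1)=\kappa^2-1$. As $x$ increases, $r$ moves monotonically from $\kappa$ to $\infty$ if $\varepsilon>0$, and from $\kappa$ to $0$ if $\varepsilon<0$. The sign of $\varepsilon f'$ is that of

$$
\begin{aligned}
P(r):=(r^2-1)Df'&=(1-r^2)(r-q)-(1-\kappa^2)E(r)\\
&=(\kappa^2-r^2)E(r)-r(1-r^2)(1-qr).
\end{aligned} \tag{11}
$$

This cubic has leading term $-r^3$ and $P(0)<0$. It therefore has a negative root and at most two positive ones. Also,

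$$
P(\kappa)=\kappa(\kappa^2-1)(1-q\kappa).
$$

Let $\varepsilon>0$. The function $f=xC(1-qr)$ takes positive values only if $q\kappa<1$, that is, $\varepsilon<2/(n-2)$. In that case $P(\kappa)>0$, so $f$ first increases and then decreases. This gives (i).

Let $\varepsilon<0$. Now $P$ is negative at both ends of $(0,\kappa)$ and positive on at most one subinterval. If $P(r)>0$ with $0<r<1$, the second line of Eq. (11) shows that $r<\kappa$ is equivalent to $E(r)>0$. The first line then shows that $E(r)>0$ forces $r>q$. Conversely, $E>0$ on $[q,1]$. Thus the subinterval exists exactly when $\varepsilon>\varepsilon_*$. In that case $f$ increases, decreases and increases again, which gives (ii).

*Absence of other stable locked states.* Two units of one group with $\lambda<0$ coincide and produce a positive splitting eigenvalue. So assume that each group has at most one such unit. If the attractive group has none, the state is two-cluster or solitary.

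It remains to treat a lone attractive unit. With $K=\operatorname{diag}(K_j)$, the symmetric matrix $S(\sigma)=K(J-\sigma I)$ has the quadratic form

$$
\Big|\sum_jK_jv_je^{i\vartheta_j}\Big|^2-\sum_jK_j(\lambda_j+\sigma)v_j^2 .
$$

For large $\sigma$, its number of positive eigenvalues equals the number of repulsive clusters, a lone unit counting as a cluster. If this number is exceeded for small $\sigma>0$, then $S$ is singular in between and $J$ has a positive eigenvalue.

For small $\sigma>0$ the form is positive on the coordinate plane $\Pi$ of the lone attractive unit and the main repulsive cluster. This settles the case of one repulsive cluster.

With two repulsive clusters, $\operatorname{tr}J=-\varepsilon$, which settles $\varepsilon<0$. For $\varepsilon>0$, the form $S(0)$ is positive on $\Pi$, the value on $\mathbf 1=(1,1,1,1)$ is $\sigma\varepsilon$, and the mixed terms are $O(\sigma)$. Hence $S(\sigma)$ is positive on the three-dimensional space $\Pi+\mathbb R\mathbf 1$ for small $\sigma>0$. This completes the proof of Theorem 2. ∎

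*Bistability with five repulsive units.* Take $n=5$, $\kappa^2=0.93$ and $x^2=0.84$, and define $w$ by Eq. (8). This corresponds to $\varepsilon\approx-0.0356$ and $\omega\approx0.0037$. Then $C=0.4$, $D=0.3$ and $f'(x)=-0.2$, so the solitary state is stable. Moreover,

$$
f(x)^2=0.040656<0.0651=f(\kappa)^2,
$$

so two-cluster synchrony is stable too.

Domain (ii) is absent from the analysis of Ref. [3], but it exists for every $n$. For large $n$, the numerator in Eq. (9) has maximum $\sim2/n^2$ and $E\sim4/n$, so $\varepsilon_*\sim-1/(4n)$.

*Loss of locking.* Define

$$
w_c=\frac{|\varepsilon|}{\kappa}\max_{0\le x\le\min(1,\kappa)}f(x).
$$

For $0<w<w_c$ an exponentially stable locked state exists. For $\varepsilon>0$ this is domain (i). For $\varepsilon<0$ it follows because $f_-<f(\kappa)$, so domain (ii) overlaps the two-cluster domain. The next theorem, proved in Appendix B, shows that $w_c$ is a global threshold.

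**Theorem 3.** *Consider a solution with distinct repulsive phases and $d_a\to0$.*

*(a) Either it converges to a two-cluster or solitary state, or $\theta_j\to+\infty$ for all $j$. Linearly unstable limits occur only for a null set of initial conditions.*

*(b) If $w>w_c$, then $\liminf\theta_j(t)/t>0$. Moreover, for some $c>0$ depending only on the parameters,*

$$
\limsup_{t\to\infty}\rho_r\le1-c,\qquad \liminf_{t\to\infty}\frac1t\int_0^t\rho_r\ge c.
$$

### B. Self-Consistent Partial Synchrony

#### 1. Collective variables

We call a solution a *partially synchronous cycle* if:

- $d_a=0$ and the repulsive phases are distinct;
- the $\theta_j$ are periodic modulo $2\pi$, each gaining $2\pi$ per period;
- $\operatorname{Im}\tilde Z>0$ at all times.

The two mean fields then have the same average frequency, and the repulsive units are strictly faster.

The cycle is *stable* if it attracts exponentially the nearby solutions with the same repulsive cross ratios. A stable cycle persists under small changes of these constants, and the resulting family attracts an open set of initial conditions of system (1).

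Stability needs to be checked only within $d_a=0$. Indeed, the attractive cluster has $\lambda_0=h^2-\kappa\dot R$, so its splitting multipliers equal $\exp(-\oint h^2dt)<1$.

Write the WS transformation with constants $|p_j|=1$ as

$$
e^{i\theta_j}=e^{i\delta}\,\frac{e^{-y}-e^{i\chi}p_j}{1-e^{-y}e^{i\chi}p_j}. \tag{12}
$$

With $F=\tilde He^{-i\delta}$, the WS equations [7–9] become

$$
\begin{aligned}
\dot y&=-\sinh y\,\operatorname{Re}F,\qquad \dot\chi=-\sinh y\,\operatorname{Im}F,\\
\dot\delta&=w+(\cosh y-\cos\delta)\operatorname{Im}F-\sin\delta\,\operatorname{Re}F.
\end{aligned} \tag{13}
$$

The Ott–Antonsen approximation used in Ref. [3] replaces $\tilde Z$ by $\alpha=e^{-y+i\delta}$. Its equilibria satisfy

$$
\cos\delta=\kappa e^{-y},\qquad w=\sin\delta\,(\cosh y-\cos\delta). \tag{14}
$$

After elimination of $\delta$, the last expression increases from $w_s$ to $\infty$ on $y>\max(0,\ln\kappa)$. So for $w>w_s$ there is exactly one equilibrium $\alpha_*$ in the open disc, and $0<\delta_*<\pi/2$.

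#### 2. Random initial phases

The *discrepancy* of a set of phases is the supremum, over arcs, of the absolute difference between the fraction of phases in the arc and its normalized length.

**Theorem 4.** *Fix $\varepsilon>-1$ and $w>w_s$. There is $\eta>0$ such that, for $m\ge1/\eta$, almost every initial condition whose repulsive phases have discrepancy at most $\eta$ converges to a stable partially synchronous cycle. As $\eta\to0$, the field $\tilde Z$ on this cycle tends uniformly to $\alpha_*$, and the frequency difference between the repulsive units and the mean fields tends to $\sinh y_*\sin\delta_*$.*

The proof is in Appendix C. For independent uniform initial phases the conclusion holds with probability at least $1-2e^{-n\eta^2/2}$, by the Dvoretzky–Kiefer–Wolfowitz inequality [11]. In particular, the whole attractive group then synchronizes.

#### 3. Coexistence with the solitary state

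Theorem 4 concerns fixed parameters, whereas the solitary domain shrinks as $n$ grows. Inside that domain the finite-size terms are not negligible, and we treat them by averaging.

**Theorem 5.** *Put $b=n(2w)^{2/3}$. For every $\Lambda>1$ there is $C_\Lambda$ such that a stable partially synchronous cycle exists whenever*

$$
n^3w\ge C_\Lambda,\qquad b\le\Lambda,\qquad \Lambda^{-1}\le n\varepsilon+b/2\le\Lambda .
$$

*Proof.* Take $d_a=0$ and $p_j=e^{2\pi ij/n}$. Summing the geometric series in Eq. (12) gives the known exact mean field [8,9], and hence

$$
F=e^{-i\delta}-\kappa e^{-y}+2\kappa G\sinh y,\qquad G=\frac{1}{e^{Y-i\xi}-1},
$$

where $Y=ny$ and $\xi=n\chi$. For $Y>0$ the average of $G$ over $\xi$ is zero.

Set $\gamma=n\varepsilon$ and $\mu=(2n^3w)^{-1/3}$, so that $1/n=\mu^2b$ and $w=\mu^3b^3/2$. Replace $\delta$ by the variable $\ell$ defined through

$$
\tan(\delta/2)=\mu^{-1}e^{\ell}\tanh(y/2).
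$$

This choice cancels the terms with $\operatorname{Re}F$:

$$
\dot\ell=\frac{\dot\delta}{\sin\delta}-\frac{\dot y}{\sinh y}
=\frac{w+(\cosh y-\cos\delta)\operatorname{Im}F}{\sin\delta}.
$$

With $s=Ye^\ell$ we have $\delta=\mu b[s+O(\mu)]$ and

$$
\begin{aligned}
\operatorname{Re}F&=\mu^2b\,[Y+2Y\operatorname{Re}G-\gamma-bs^2/2+O(\mu)],\\
\operatorname{Im}F&=-\mu b\,[s+O(\mu)],\\
\cosh y-\cos\delta&=\mu^2b^2[s^2/2+O(\mu)].
\end{aligned}
$$

Each bracket is analytic in all variables and parameters, including at $\mu=0$ and $b=0$. The remainders are therefore uniform, with derivatives, on compact sets with $Y>0$.

For small $\mu$ we have $\dot\xi>0$, and we use $\xi$ as time:

$$
\begin{aligned}
\frac{dY}{d\xi}&=\mu\Big[\frac{\gamma+bs^2/2-Y-2Y\operatorname{Re}G}{s}+O(\mu)\Big],\\
\frac{d\ell}{d\xi}&=\mu b\Big[\frac{1-s^3}{2Ys^2}+O(\mu)\Big].
\end{aligned}
$$

The increments over one period in $\xi$ are $2\pi\mu[g_1+O(\mu)]$ and $2\pi\mu b[g_2+O(\mu)]$, where

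$$
g_1=\frac{\gamma+bs^2/2-Y}{s},\qquad g_2=\frac{1-s^3}{2Ys^2}.
$$

Both vanish at $s=1$, $Y=Y_0:=\gamma+b/2$. There

$$
\frac{\partial(g_1,g_2)}{\partial(Y,\ell)}=
\begin{pmatrix}b/Y_0-1&b\\-3/(2Y_0^2)&-3/(2Y_0)\end{pmatrix},
$$

with determinant $3/(2Y_0)$. The implicit function theorem gives a fixed point of the period map for small $\mu$, uniformly in $0\le b\le\Lambda$ and $\Lambda^{-1}\le Y_0\le\Lambda$.

The derivative of the map at this point is $I+2\pi\mu L$, where

$$
\operatorname{tr}L=-1-\frac{b}{2Y_0}+O(\mu),\qquad
\det L=b\Big[\frac{3}{2Y_0}+O(\mu)\Big].
$$

For small $\mu$ and $b>0$, the characteristic polynomial of this derivative is positive at $\pm1$, and its constant term lies in $(0,1)$. Both multipliers are thus inside the unit circle.

After $n$ periods of $\xi$, every $\theta_j$ has gained $2\pi$. Finally, $\operatorname{Im}\tilde Z=\mu b[s+O(\mu)]>0$. ∎

**Corollary.** *Let $\mathcal S_n$ be the union of domains (i) and (ii) in the $(\varepsilon,w)$ plane. The fraction of its area on which the solitary state attracts almost every initial condition tends to zero as $n\to\infty$.*

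*Proof.* Use the coordinates $\gamma=n\varepsilon$ and $v=n^2w$. On $\mathcal S_n$ we have $\varepsilon=O(1/n)$ and $r>q$, hence $f\le1-q^2\le4/n$. The rescaled domains are therefore uniformly bounded. Their areas are bounded below because $nf(x)\to x(2C-\gamma/C)$, which is positive for $x=1/2$ and $0<\gamma\le1$.

Now fix $(\gamma,v)$ with $v>0$. If $\gamma>0$, then $n^3w\to\infty$ and $b\to0$, so Theorem 5 applies for large $n$. If $\gamma<0$, then $n^2w_s\to\infty$, so two-cluster synchrony is stable for large $n$. In either case an open set of initial conditions avoids the solitary state. Dominated convergence completes the proof. ∎

For $\varepsilon>0$ the two coexisting states are easy to distinguish. In the solitary state the attractive cluster rotates with $\nu=\kappa w/\varepsilon>0$. On the cycle it rotates backwards, since $\dot\varphi=-\kappa\operatorname{Im}\tilde Z<0$.

## V. Conclusion

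We have determined the linearly stable locked states of the model for all group sizes, found the exact locking threshold, and proved convergence to partial synchrony in large finite ensembles. The resulting diagram differs from that of Ref. [3] in two respects. Stable solitary states occur on both sides of the balance between attraction and repulsion. They also typically share the phase space with another attractor in large ensembles: their domain has width of order $n^{-2}$ in $w$, while a mismatch of order $n^{-3}$ already sustains partial synchrony at fixed $n\varepsilon>0$.

Two questions remain open. We have excluded an exceptional attractive unit near attractive synchrony, in stable locked states and under the hypotheses of Theorem 4, but not in general. We have also not computed $C_\Lambda$, so the solitary state may still attract almost everything for $\varepsilon>0$ in the small ensembles simulated in Ref. [3].

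## Appendix A: Instability of Incoherence

Suppose $\int_0^\infty h^2<\infty$. All time derivatives of $H$ are bounded, so Barbalat's lemma gives $H\to0$ and $\dot H\to0$. Equation (2) then gives $Z_r\to0$, and hence $Z_a\to0$.

Fix the six-dimensional manifold of configurations obtained from the initial one by Möbius maps of the two groups. By Eq. (4), its subset $\rho_a,\rho_r\le1/4$ is compact. Since $M_a,M_r>0$, the map $(Z_a,Z_r)$ has rank four on the manifold. Its zero set is thus a finite union of two-tori, generated by rigid rotations of the groups. Modulo the common rotation each torus is a periodic orbit, and our solution converges to one of them.

The transverse linearization is

$$
\dot u=M_a(u-\kappa v),\qquad \dot v=iwv+M_r(t)(u-\kappa v),
$$

with $M_a$ constant and $M_r(t)=e^{iwt}M_r(0)e^{-iwt}$. The form

$$
Q=u\cdot M_a^{-1}u-\kappa\,v\cdot M_r^{-1}v
$$

satisfies $\dot Q=2|u-\kappa v|^2$. It increases strictly over a period for every nonzero solution, because $u\equiv\kappa v$ would make $u$ constant and $v$ rotating.

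The same holds for the Hermitian extension of $Q$, so no Floquet multiplier has modulus one. A solution with $Q>0$ cannot decay, so some multiplier is unstable. The stable manifolds therefore have measure zero in the six-dimensional manifold. Fubini's theorem over the cross ratios completes the proof.

## Appendix B: Locking and Drift

*Reduction to a plane.* By Eq. (5), there is $\eta_0>0$ such that $\dot\theta_j\ge w/2$ within distance $\eta_0$ of $2\pi\mathbb Z$. Repulsive units cannot overtake each other. So either all $\theta_j\to+\infty$, or eventually, after relabeling and reduction modulo $2\pi$,

$$
\eta_0\le\theta_1<\dots<\theta_n\le2\pi-\eta_0.
$$

In the second case $u_j=\cot(\theta_j/2)$ is bounded and obeys

$$
\dot u_j=-\tfrac w2(1+u_j^2)+u_j\operatorname{Re}\tilde H+\operatorname{Im}\tilde H.
$$

Consequently,

$$
\frac{d}{dt}\ln\frac{u_1-u_{n-1}}{u_{n-1}-u_n}=-\frac w2(u_1-u_n).
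$$

If $u_1-u_n$ is integrable, it tends to zero. Otherwise the ratio tends to zero. In both cases $u_1-u_{n-1}\to0$.

The limit set thus lies in the invariant plane $d_a=0$, $\theta_1=\dots=\theta_{n-1}$, with coordinates $(\theta_1,\theta_n)$. By Eq. (10), the planar vector field $V$ has divergence $-\varepsilon-\lambda_0-\lambda_1-\lambda_n$. With $B=|z_1-z_n|^{-2}$, Eq. (3) gives

$$
B^{-1}\operatorname{div}(BV)=-\kappa(1-\operatorname{Re}\tilde Z)<0. \tag{B1}
$$

By Dulac's criterion, neither open triangle into which the diagonal divides $(0,2\pi)^2$ contains a periodic orbit or a cycle of connecting orbits.

*Proof of (a).* Limit sets are internally chain recurrent. For a planar flow with isolated equilibria, each point of a compact internally chain recurrent set is an equilibrium, is periodic, or lies on a cycle of connecting orbits in that set [12].

It remains to exclude cycles that meet the diagonal. No cycle lies within the diagonal segment, so such a cycle would contain an off-diagonal orbit tending to a diagonal equilibrium. By Eq. (3), this requires $\cos\theta\ge\kappa$. Then $\varepsilon<0$, and the eigenvalue $\varepsilon\cos\theta$ along the diagonal is negative. The equilibrium is therefore a sink or an isolated semihyperbolic point that attracts on the side from which the orbit arrives. No orbit leaves it on that side, so there is no cycle.

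The limit set is connected, hence a single equilibrium. It has $\lambda_1\ge0$, since otherwise $|z_1-z_2|$ would grow without bound.

Any planar equilibrium with $\lambda_1\ge0$ requires $w\le w_c$. On the diagonal, this follows from $\cos\theta\ge\kappa$, which gives $w\le w_s$. Off the diagonal, $\lambda_n=-\lambda_1<0$ and $\lambda_0=h^2+\kappa q\lambda_1>0$, so the state is solitary and satisfies Eq. (8).

The assertion about unstable limits follows from the center-stable manifold theorem, since there are finitely many locked states.

*Positive drift.* Let $w>w_c$, and suppose $\theta_1(t_i)/t_i\to0$ along some sequence $t_i\to\infty$. A subsequence of the time averages over $[0,t_i]$ converges to an invariant probability measure carried by $d_a=0$.

Each passage of a $\theta_j$ through the $\eta_0$-neighborhood of $2\pi\mathbb Z$ takes bounded time, and there are $o(t_i)$ passages. Hence orbits in the support never enter these neighborhoods. By part (a), they cannot have distinct repulsive phases. By Eq. (4), at least $n-1$ of their repulsive phases then coincide.

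The measure therefore lives on finitely many copies of the planar system. Poincaré recurrence, the Poincaré–Bendixson theorem and Eq. (B1) show that it is carried by equilibria. At each of them $\lambda_1<0$, so $\dot R$, which equals $-\lambda_1$ or $-q\lambda_1$, is positive. Thus $R(t_i)/t_i$ has a positive limit, contradicting $R\le\ln2$.

*Bounds on the order parameter.* For $w>w_s$, consider the flow $\dot\theta=w+\varepsilon\sin\theta$ on $d_a=d_r=0$. The splitting rate $\kappa-\cos\theta$ is positive at every equilibrium and has average $\kappa$ on a rotating orbit. Its mean is thus positive for every invariant measure. By compactness, there is $T$ such that every orbit satisfies

$$
\int_0^T(\kappa-\cos\theta)\,dt\ge1. \tag{B2}
$$

By continuity, $d_r$ at least doubles in time $T$ whenever $d_a$ and $d_r$ are small enough. Its logarithmic rate of decrease never exceeds $1+\kappa$. So $\liminf d_r$ has a positive lower bound independent of the solution. The upper bound on $\rho_r$ follows from $1-\rho_r^2\ge d_r^2/n^2$.

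On $d_a=0$, the field $Z_r$ cannot vanish throughout a time interval. Otherwise $\tilde H=1$, and Eq. (2) would force $\sin\theta_j\equiv0$, whereas Eq. (5) would give $\dot\theta_j=w$. By compactness, $\int_t^{t+1}\rho_r$ is bounded below once $d_a$ is small. ∎

## Appendix C: Convergence to Partial Synchrony

*Control of the error.* By Theorem 1 we may assume that $a_1,\dots,a_{m-1}$ synchronize. Take the initial repulsive phases as the constants $p_j$.

As a function of $p$ on the circle, the right side of Eq. (12) has mean $\alpha$ and total variation $2\pi$. Koksma's inequality [13] bounds the error of an empirical mean by the total variation times the discrepancy. Hence $|\tilde Z-\alpha|\le2\pi\eta$ for all times. The variable $\alpha$ obeys

$$
\dot\alpha=i(w-\operatorname{Im}\tilde H)\alpha+\tfrac12\big(\tilde H-\overline{\tilde H}\alpha^2\big),\qquad
\tilde H=1-\kappa\alpha+e(t), \tag{C1}
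$$

with $\limsup|e|\le(2+2\pi\kappa)\eta$.

*Localization.* Equation (C1) gives

$$
\frac d{dt}\ln(1-|\alpha|^2)=-\operatorname{Re}(\tilde H\bar\alpha).
$$

For $e=0$ and $|\alpha|=1$, this rate and the motion on the circle are those in Eq. (B2). The same doubling argument shows that $\alpha$ eventually stays in a compact subset of the open disc, independent of small $\eta$.

For $e=0$, the Dulac factor $(1-|\alpha|^2)^{-2}$ gives the weighted divergence $-\kappa(1-\operatorname{Re}\alpha)<0$. The Jacobian at the unique equilibrium, in the variables $(y,\delta)$, is

$$
\begin{pmatrix}
-\sinh y\cos\delta&\sinh y\sin\delta\\
-\sin\delta(\sinh y+\cos\delta)&-\cos\delta(\cosh y-\cos\delta)
\end{pmatrix}.
$$

Its trace is negative and its determinant is positive. By the Poincaré–Bendixson theorem, $\alpha_*$ attracts the open disc, uniformly on compact sets. Therefore, given a small trapping neighborhood $U$ of $\alpha_*$, the solution of Eq. (C1) eventually remains in $U$ if $\eta$ is small enough.

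*Identification of the limit.* The limit set lies in the invariant manifold $a_1=\dots=a_{m-1}$ with the given $p_j$. Its coordinates are $\alpha$, $\chi$ and $\beta=\varphi_m-\varphi_1$, and

$$
\tilde H=1+\frac{e^{i\beta}-1}{m}-\kappa\tilde Z,\qquad
\dot\beta=\operatorname{Im}[\tilde H(e^{-i\beta}-1)].
$$

Apply Koksma's inequality also to the derivatives of Eq. (12). It shows that, for $\alpha\in U$, this system is $O(\eta)$-close in $C^1$ to the one with $\tilde H=1-\kappa\alpha$.

In the latter system $\dot\chi=\sinh y\sin\delta>0$, so there is a return map on $U\times S^1$. At $\alpha_*$ we have $\operatorname{Re}\tilde H=\sin^2\delta_*>0$. The equation for $\beta$ then has the stable equilibrium $\beta=0$ and one unstable equilibrium. Thus the chain recurrent set of the return map consists of a hyperbolic sink and a hyperbolic saddle.

This property persists for small $\eta$, because the chain recurrent set is upper semicontinuous and hyperbolic fixed points remain isolated invariant sets. The sink stays in the invariant set $\beta=0$.

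Our solution therefore converges to one of two periodic orbits. For fixed repulsive cross ratios, the saddle attracts only a null set. By Fubini's theorem, almost every solution under consideration converges to the sink.

On the sink, $d_a=0$, the field $\tilde Z$ is close to $\alpha_*$, and each $\theta_j$ gains $2\pi$ together with $\chi$. It is a stable partially synchronous cycle. Shrinking $U$ and $\eta$ gives the stated limits. ∎
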